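\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\U}{\mathcal{U}_{\mathcal{FS}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the minimality of the Hopf map]
{A short proof of the global minimality of the Hopf map in the Faddeev--Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}

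\begin{abstract}
We give a short proof of the theorem of Guerra, Lamy and Zemas that, for $\rho\le 1$, the maps of unit Hopf charge with least Faddeev--Skyrme energy $\FS_\rho$ are exactly the rotations of the Hopf map. Both minimality and uniqueness are deduced from the Poincar\'e inequality for functions on $\S^3$. One further step recovers the range $\rho\le\sqrt2$ of Wang and Zhang, without their sharp curl--Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}

The Faddeev--Skyrme model \cite{Faddeev} is a theory of $\S^2$-valued fields in three space dimensions, whose solitons have a linking number as their topological charge. Ward \cite{Ward} studied it on a round $3$-sphere. Once that sphere is rescaled to unit size, the energy becomes
\begin{equation}\label{eq:FS}
\FS_\rho(u):=\int_{\S^3}|du|^2+\frac1{\rho^2}\int_{\S^3}|u^*\omega_{\S^2}|^2\,,\qquad u\colon\S^3\to\S^2\,.
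\end{equation}
Here $\rho>0$ is proportional to the original radius, and $\omega_{\S^2}$ is the area form, so that $|u^*\omega_{\S^2}|^2=\frac14|du\wedge du|^2$. We denote by $\U$ the set of maps in $W^{1,2}(\S^3;\S^2)$ with finite energy. The charge of $u\in\U$ is its \emph{Hopf invariant}
\begin{equation}\label{eq:Q}
Q(u):=\frac1{16\pi^2}\int_{\S^3}\beta\wedge d\beta\,,\qquad d\beta=u^*\omega_{\S^2}\,,
\end{equation}
and the basic example with $Q=1$ is the \emph{Hopf map}
\[
h(z,w):=(2z\bar w,\,|z|^2-|w|^2)\,,\qquad (z,w)\in\S^3\subset\C^2\,.
\]

Ward found that $h$ is unstable when $\rho$ exceeds an explicit threshold, and its stability below that threshold was proved in \cite{SS07,Isobe}. Speight and Svensson \cite{SS11} showed that $h$ minimizes the second term of \eqref{eq:FS}. The first global result for the whole energy is due to Guerra, Lamy and Zemas \cite{GLZ}, and our purpose is to prove it in a simpler way.

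\begin{theorem}\label{thm:main}
Let $0<\rho\le1$, and let $u\in\U$ satisfy $Q(u)=1$. Then
\[
\FS_\rho(u)\ge\FS_\rho(h)\,,
\]
and the two sides agree precisely when $u=h\circ R$ with $R\in\mathrm{SO}(4)$.
\end{theorem}

Two proofs are known to us. The one in \cite{GLZ} decomposes $u^*\omega_{\S^2}$ into eigenforms and expands a relaxed energy around the nearest Hopf form. Its uniqueness part uses Liouville's theorem and a composition formula for $Q$, which is obtained from Bethuel's density theorem, a lifting construction and degree theory for Sobolev maps. Wang and Zhang \cite[Theorem 7.2]{WZ} reach the larger range $\rho\le\sqrt2$ as an application of their sharp, conformally invariant curl--Sobolev inequality. None of these tools is needed here.

In the standard global frame of $\S^3$, the form $\frac14u^*\omega_{\S^2}$ becomes a function $B\colon\S^3\to\R^3$, which is a constant unit vector when $u=h$. Let $E$ and $1+G$ be the two integrals in \eqref{eq:FS}, each divided by its value at $h$. We estimate the length $m$ of the \emph{mean value} of $B$ from both sides:
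\begin{itemize}
\item[(a)] $m\le E$, by a pointwise inequality;
\item[(b)] $m^2\ge1-2G$ and $G\ge0$ if $Q(u)=1$, by the Poincar\'e inequality.
\end{itemize}
It follows that $E+2G\ge1$, and this is the minimality of $h$. If equality holds, then $u$ is itself extremal for the Poincar\'e inequality on even functions. It is therefore a quadratic polynomial, and uniqueness reduces to linear algebra.

Several ingredients come from earlier work. The pointwise bound behind (a) is classical, and its use to pass from maps to $2$-forms follows \cite{Riviere,Isobe,GLZ}. The bound $G\ge0$ is the result of \cite{SS11}. The first inequality in (b) is equivalent to an estimate in \cite[Proposition 4.3]{GLZ}, obtained there from the spectrum of $d*$. We prove it directly, by an integrated form of the known fact that the frame components of a curl eigenfield are Laplace eigenfunctions, cf.\ \cite{PS,EGP}. What is new is the direct comparison of (a) with (b), the uniqueness argument, and the elementary proof of the following extension.

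\begin{theorem}[cf.\ \cite{WZ}]\label{thm:ext}
The conclusion of Theorem \ref{thm:main} holds for all $0<\rho\le\sqrt2$.
\end{theorem}

{\bf Plan of the paper:} Section \ref{sec:prelim} expresses the energy and the charge in terms of $B$. Minimality is proved in Section \ref{sec:min} and uniqueness in Section \ref{sec:uniq}, which completes the proof of Theorem \ref{thm:main}. Section \ref{sec:ext} serves only for Theorem \ref{thm:ext}.

\section{Preliminaries}\label{sec:prelim}

We write $\av f:=\frac1{2\pi^2}\int_{\S^3}f$ for the mean value and set $\|f\|^2:=\av{|f|^2}$. Two textbook facts will be used.

\begin{itemize}
\item \emph{Hodge theory.} A distributionally closed $2$-form in $L^2(\S^3)$ equals $d\beta$ for some $1$-form $\beta\in W^{1,2}$ with $d^*\beta=0$, and closed $1$-forms are exact.
\item \emph{Spherical harmonics.} The eigenfunctions of $-\Delta$ on $\S^3$ are the homogeneous harmonic polynomials, with eigenvalue $\ell(\ell+2)$ in degree $\ell$. So if $f\in W^{1,2}$ has no component of degree less than $\ell$, it satisfies the Poincar\'e inequality
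\begin{equation}\label{eq:poincare}
\|df\|^2\ge\ell(\ell+2)\|f\|^2\,,
\end{equation}
with equality only if $f$ is a spherical harmonic of degree $\ell$.
\end{itemize}

\subsection{The standard frame and the Hopf map}
Identify $(z,w)\in\C^2$ with the quaternion $x=z+wj\in\HH$, and $\R^3$ with $\operatorname{Im}\HH$ through the basis $(e_1,e_2,e_3)=(i,j,k)$. The vector fields $X_a(x):=e_ax$ form a positive orthonormal frame on $\S^3$, with dual coframe $\theta_a$. For every cyclic permutation $(a,b,c)$ of $(1,2,3)$,
\begin{equation}\label{eq:frame}
[X_a,X_b]=-2X_c\,,\qquad d\theta_c=2\,\theta_a\wedge\theta_b\,.
\end{equation}
The flow $x\mapsto e^{te_a}x$ of $X_a$ consists of isometries. Hence $\av{X_af}=0$, and we may integrate by parts in $X_a$.

Put $D:=(X_1,X_2,X_3)$. For a function $A\colon\S^3\to\R^3$ we define
\[
|DA|^2:=\sum_{a,b}(X_aA_b)^2\,,\qquad \dv A:=\sum_aX_aA_a\,,\qquad \curl A:=D\times A+2A\,.
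\]
By \eqref{eq:frame}, the $1$-form $A^\flat:=\sum_aA_a\theta_a$ satisfies $*dA^\flat=(\curl A)^\flat$ and $d^*A^\flat=-\dv A$.

Exchanging the first and third coordinates of the target affects neither $\FS_\rho$ nor $Q$. After this exchange the Hopf map reads
\[
h(x)=\bar x\,i\,x\,,\qquad\text{with}\qquad X_1h=0\,,\quad X_2h=2\bar xkx\,,\quad X_3h=-2\bar xjx\,.
\]
Thus $|dh|^2=8$ and $h^*\omega_{\S^2}=4\,\theta_2\wedge\theta_3=d(2\theta_1)$, which confirms that $Q(h)=1$.

\subsection{The energy and the Hopf invariant in the frame}
Let $u\in\U$. The vectors $X_au$ are orthogonal to $u$, so we can define $B\in L^2(\S^3;\R^3)$ by
\begin{equation}\label{eq:B}
X_au\times X_bu=4B_c\,u\quad\text{for }(a,b,c)\text{ cyclic}\,,\qquad\text{that is,}\qquad u^*\omega_{\S^2}=4*\!B^\flat\,.
\end{equation}
With the notation
\[
E:=\tfrac18\|du\|^2\,,\qquad G:=\|B\|^2-1\,,\qquad m:=|\av B|\,,
\]
the energy deficit is
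\begin{equation}\label{eq:deficit}
\FS_\rho(u)-\FS_\rho(h)=16\pi^2\big(E-1+2\rho^{-2}G\big)\,.
\end{equation}
Since $4|B|$ is the product of the two singular values of $du$, it is at most $\frac12|du|^2$. Therefore
\begin{equation}\label{eq:a}
m\le\av{|B|}\le E\,.
\end{equation}
Every rotation of $\R^3$ has the form $y\mapsto\bar pyp$ with $p\in\S^3$. Replacing $u(x)$ by $u(px)$ turns $B(x)$ into $\bar pB(px)p$ and preserves $E$, $G$, $m$ and $Q$. We may thus arrange, whenever convenient, that
\begin{equation}\label{eq:normal}
\av B=m\,e_1\,.
\end{equation}

The next lemma explains why \eqref{eq:Q} makes sense on $\U$. The argument for closedness is that of \cite[Lemma 3.2]{AK}.

\begin{lemma}\label{lem:potential}
If $u\in\U$, then $u^*\omega_{\S^2}$ is distributionally closed, and there is $A\in W^{1,2}(\S^3;\R^3)$ with
\[
\curl A=B\,,\qquad\dv A=0\,,\qquad Q(u)=2\av{A\cdot B}\,.
\]
\end{lemma}

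\begin{proof}
Let $(a,b,c)$ be cyclic. Approximating $u^b,u^c$ in $W^{1,2}$ by smooth functions, we see that $\int d\eta\wedge du^b\wedge du^c=0$ for smooth $\eta$. By \eqref{eq:B}, the form $du^b\wedge du^c=u^a\,u^*\omega_{\S^2}$ lies in $L^2$, so this identity extends to $\eta\in W^{1,2}$. Take $\eta=\varphi u^a$ with $\varphi$ smooth, and sum over $a$:
\[
\int_{\S^3}d\varphi\wedge u^*\omega_{\S^2}=-3\int_{\S^3}\varphi\,du^1\wedge du^2\wedge du^3=0\,,
\]
because $du$ has rank at most $2$. Hodge theory now gives a co-closed potential $\beta=4A^\flat$ in $W^{1,2}$. Any other potential differs from it by an exact form, which does not change \eqref{eq:Q}. Finally, $\int\beta\wedge d\beta=32\pi^2\av{A\cdot B}$.
\end{proof}

\section{Minimality of the Hopf map}\label{sec:min}

\begin{proposition}\label{prop:key}
Let $A\in W^{1,2}(\S^3;\R^3)$ satisfy $\dv A=0$, and let $B=\curl A$. Then
\begin{equation}\label{eq:identity}
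\|B\|^2-2\av{A\cdot B}=\|DA\|^2\,.
\end{equation}
If in addition $\av A=0$, then
\begin{equation}\label{eq:gap}
\av{A\cdot B}\le\|DA\|^2\,.
\end{equation}
\end{proposition}

\begin{proof}
For an arbitrary smooth $A$, integration by parts and \eqref{eq:frame} give
\begin{align*}
\|DA\|^2-\|D\times A\|^2&=\sum_{a,b}\av{X_aA_b\,X_bA_a}
=-\sum_{a,b}\av{A_b\,(X_bX_a+[X_a,X_b])A_a}\\
&=\|\dv A\|^2+2\av{A\cdot(D\times A)}\,.
\end{align*}
By density, the first and last expressions agree for all $A\in W^{1,2}$. When $\dv A=0$, this says that $\|DA\|^2=\av{(D\times A)\cdot B}$, which is \eqref{eq:identity} since $D\times A=B-2A$.

If $\av A=0$, then $3\|A\|^2\le\|DA\|^2$ by \eqref{eq:poincare}. Together with \eqref{eq:identity}, this yields
\[
0\le\|B-3A\|^2=\|DA\|^2-4\av{A\cdot B}+9\|A\|^2\le4\|DA\|^2-4\av{A\cdot B}\,.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:min}
Let $0<\rho\le1$, and let $u\in\U$ satisfy $Q(u)=1$. Then $\FS_\rho(u)\ge\FS_\rho(h)$. In case of equality, $E=1$ and $B$ is a constant unit vector.
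\end{corollary}

\begin{proof}
Take $A$ from Lemma \ref{lem:potential}, so that $2\av{A\cdot B}=1$. By \eqref{eq:identity},
\begin{equation}\label{eq:G}
G=\|DA\|^2\ge0\,.
\end{equation}
Since $\av B=2\av A$, the field $A-\av A$ has curl $B-\av B$. Applying \eqref{eq:gap} to it, we get
\begin{equation}\label{eq:b}
1-m^2=2\big\langle(A-\av A)\cdot(B-\av B)\big\rangle\le2G\,.
\end{equation}
Note that $E>0$, as constant maps have $Q=0$. If $E<1$, then \eqref{eq:G}, \eqref{eq:b} and \eqref{eq:a} give
\[
E-1+2\rho^{-2}G\ \ge\ E-1+2G\ \ge\ E-m^2\ \ge\ E-E^2\ >\ 0\,.
\]
If $E\ge1$, then $E-1+2\rho^{-2}G\ge0$, with equality only for $E=1$ and $G=0$. In that case $A$ is constant by \eqref{eq:G}, so $B=2A$ is constant, and $|B|^2=1+G=1$. The claim now follows from \eqref{eq:deficit}.
\end{proof}

\section{Proof of uniqueness in Theorem \ref{thm:main}}\label{sec:uniq}

\begin{proposition}\label{prop:rigid}
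Let $u\in\U$ be such that $E=1$ and $B$ is a constant unit vector. Then $u=h\circ R$ for some $R\in\mathrm{SO}(4)$.
\end{proposition}

\begin{proof}
By \eqref{eq:normal} we may assume that $B=e_1$. Then $X_2u\times X_3u=4u$, so $|X_2u|^2+|X_3u|^2\ge8$ a.e. As $\|du\|^2=8$, this forces $X_1u=0$. Hence $u(e^{it}x)=u(x)$ for all $t$ and a.e.\ $x$, and in particular $u$ is even.

Next, $u$ has mean zero. Indeed, for smooth $v\colon\S^3\to\R^3$, integration by parts gives
\[
2\av{X_2v\times X_3v}=-\av{v\times[X_2,X_3]v}=2\av{v\times X_1v}\,.
\]
The resulting identity extends to $v\in W^{1,2}$ by density, and for $v=u$ it reads $8\av u=0$.

So $u$ has no spherical harmonic component of degree $0$ or $1$. Since $\|du\|^2=8=8\|u\|^2$, equality holds in \eqref{eq:poincare} with $\ell=2$. Each component of $u$ is therefore a traceless real quadratic form on $\C^2$. Being invariant under $x\mapsto ix$, this form is Hermitian, hence a linear combination of $|z|^2-|w|^2$, $\operatorname{Re}(z\bar w)$ and $\operatorname{Im}(z\bar w)$. In other words, $u=Mh$ for a constant $3\times3$ matrix $M$.

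Because $|u|=1$ and $h$ is onto $\S^2$, the matrix $M$ is orthogonal. Thus $My=\pm\bar qyq$ for some $q\in\S^3$. According to the sign, $u(x)=h(xq)$ or $u(x)=h(jxq)$, and both $x\mapsto xq$ and $x\mapsto jxq$ belong to $\mathrm{SO}(4)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Corollary \ref{cor:min} gives the inequality. Together with Proposition \ref{prop:rigid}, it shows that equality implies $u=h\circ R$. Conversely, composition with $R\in\mathrm{SO}(4)$ preserves both $\FS_\rho$ and $Q$.
\end{proof}

\section{Extension to $\rho\le\sqrt2$}\label{sec:ext}

To enlarge the range, we take into account the first moments of $B$ as well as its mean.

\begin{proposition}\label{prop:ext}
If $u\in\U$ and $Q(u)=1$, then
\[
G\ge1-\tfrac32E^2\qquad\text{and}\qquad G\ge\tfrac8{13}(1-E^2)\,.
\]
\end{proposition}

\begin{proof}
Assume \eqref{eq:normal}. Write $A=\av A+A'+A''$ and $B=\av B+B'+B''$, where a prime denotes the spherical harmonic component of degree $1$ and a double prime the sum of those of degree at least $2$. Each $X_a$ commutes with these projections, since it generates isometries. So Proposition \ref{prop:key} applies to the pairs $(A',B')$ and $(A'',B'')$. For the first pair, \eqref{eq:gap} and \eqref{eq:identity} give
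\[
2\av{A'\cdot B'}-\|DA'\|^2\le\av{A'\cdot B'}\le\tfrac13\|B'\|^2\,.
\]
For the second, \eqref{eq:identity} and \eqref{eq:poincare} with $\ell=2$ give
\[
0\le\|B''-4A''\|^2\le3\|DA''\|^2-6\av{A''\cdot B''}\,.
\]
By orthogonality, $1=m^2+2\av{A'\cdot B'}+2\av{A''\cdot B''}$ and $G=\|DA'\|^2+\|DA''\|^2$. Hence
\begin{equation}\label{eq:second}
1-G\le m^2+\tfrac13\|B'\|^2\,.
\end{equation}

We now compute $\|B'\|^2$ from the moments $c_a:=\av{B_a\,x}\in\HH$. The four coordinate functions are orthogonal with squared norm $\frac14$, so $\|B'\|^2=4\sum_a|c_a|^2$. Closedness of $u^*\omega_{\S^2}$ means that $\sum_a\av{B_aX_a\varphi}=0$ for smooth $\varphi$, and the choice $\varphi(x)=x$ gives $ic_1+jc_2+kc_3=0$. Set
\[
p:=jc_2+kc_3=-ic_1\,,\qquad q:=jc_2-kc_3\,,\qquad t:=\big\langle(B_2^2+B_3^2)^{1/2}\big\rangle\,.
\]
By the parallelogram law, $\|B'\|^2=6|p|^2+2|q|^2$, and \eqref{eq:second} becomes
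\begin{equation}\label{eq:pq}
1-G\le m^2+2|p|^2+\tfrac23|q|^2\,.
\end{equation}
The quaternions $p$ and $q$ are the means of $(B_2j\pm B_3k)x$, and $2p$ is the mean of $(-B_1i+B_2j+B_3k)x$. Also, $(m,t)\in\R^2$ is the mean of $\big(B_1,(B_2^2+B_3^2)^{1/2}\big)$. The triangle inequality and \eqref{eq:a} therefore yield
\[
|p|,|q|\le t\,,\qquad2|p|\le E\,,\qquad m^2+t^2\le E^2\,.
\]
Inserting $2|p|\le E$ and $|q|\le t$ in \eqref{eq:pq}, we get $1-G\le\frac32E^2$. Inserting instead $|p|,|q|\le t$ and then using \eqref{eq:b}, we get
\[
1-G\le m^2+\tfrac83(E^2-m^2)\le\tfrac83E^2-\tfrac53(1-2G)\,,
\]
which rearranges to $13\,G\ge8(1-E^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
If $0<E<\frac23$, the first bound in Proposition \ref{prop:ext} gives $G>1-E$. If $\frac23\le E<1$, the second gives $G\ge\frac{40}{39}(1-E)>1-E$. Since $2\rho^{-2}\ge1$, the deficit \eqref{eq:deficit} is positive in both cases. If $E\ge1$, we conclude as in Corollary \ref{cor:min} and Section \ref{sec:uniq}.
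\end{proof}

\begin{remark}[\textit{On the stability threshold}]
The threshold for instability of $h$ is quoted in \cite{GLZ,WZ} as $\rho=\sqrt2$. This is its value in the units of \cite{Ward}, where the quartic term is $\frac12|u^*\omega_{\S^2}|^2$. Ward's energy on a sphere of radius $r$ equals $r\,\FS_{\sqrt2\,r}$, so in the normalization \eqref{eq:FS} his threshold $r=\sqrt2$ corresponds to $\rho=2$. We make no claim about global minimality for $\sqrt2<\rho\le2$.
\end{remark}

\end{document}
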